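\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\on}{\overline{n}}
\newcommand{\ob}{\overline{b}}
\newcommand{\ov}{\overline{v}}
\newcommand{\uv}{\underline{v}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Optimal Estimation of First-Price Auctions with Unobserved Competition: Parametric Rates from Winning Bids Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate a symmetric independent private value first-price auction model from the winning bids of $L$ auctions. The number $N$ of buyers is random, known to the buyers and hidden from the analyst. Guerre and Luo (2026) identified this model from the jumps of the winning bid density and left its estimation open. The sizes of these jumps cannot be estimated at the rate $\sqrt L$. We show that the distribution of $N$ nevertheless can, with its support and the private value distribution both unknown, and we construct an asymptotically normal and semiparametrically efficient estimator. The private value density is estimated at the rate that is minimax when $N$ and all the bids are observed. These results rest on a stability theorem: the joint distribution of the winning bid and $N$ is a Lipschitz function of the distribution of the winning bid.
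\end{abstract}

\section{Introduction}

\paragraph{Motivations.}
In many markets the record of a sale contains a price and nothing about the competition that produced it. Even when bids are counted, some may be cover bids or bids placed by agents. Guerre and Luo (2026) showed that prices suffice in principle. If the buyers in a first-price auction know their number $N$, the distribution of the winning bid identifies both the distribution of $N$ and that of the private values.

Using this result requires an estimator, and the identification argument suggests that any estimator will be poor. It obtains the smallest value of $N$ from a tail index, the number of values of $N$ by counting the jumps of a density, and their probabilities from the sizes of the jumps. It then recovers private values by an infinite recursion which can amplify errors. Arbitrarily small noise in prices removes the jumps altogether. Guerre and Luo conclude that no existing estimation method appears to apply, even to a parametric version of the model.

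\paragraph{Main results.}
This paper solves the estimation problem nonparametrically and shows that the model is much better behaved than this argument suggests. Suppose that $L$ winning bids are observed and that the value quantile function lies in a H\"older ball of any order $s>1$.

First, the distribution of $N$, and even the joint distribution of $N$ and the winning bid, can be estimated at the rate $\sqrt L$, uniformly over the model. The support of $N$ is recovered with an exponentially small error probability. Noise of size $\delta$ in the prices adds an error of order $\delta$ (Theorem \ref{Rate}).

Second, the value density can be estimated at the rate of Guerre, Perrigne and Vuong (2000). This rate cannot be improved by observing $N$ and all the bids. Even with such data, the jump sizes cannot be estimated at the rate $\sqrt L$ (Theorem \ref{Values}).

Third, the participation probabilities and the expected revenue from additional buyers have asymptotically normal and efficient estimators. In every smooth direction of the model, the winning bid retains at least a fixed fraction of the Fisher information that it would carry together with $N$ (Theorem \ref{Eff}).

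No rank or genericity condition is needed. The estimator of the participation distribution can be computed with $O(\log L)$ convex least squares problems, and it accommodates auction covariates that are correlated with $N$.

\paragraph{Overidentification and stability.}
The explanation is that the model is overidentified by a whole function. Guerre and Luo recover values from the top of the bid distribution downward. We work from the bottom upward. Low winning bids come mostly from the least competitive auctions, and this makes the upward recursion stable. Given a candidate distribution for $N$, the winning bids below the \emph{first} jump determine the \emph{entire} value distribution. They therefore predict the winning bid distribution above that jump. We prove that any error in the candidate produces a first-order error in the prediction. Since the comparison involves only distribution functions, it can be made at the rate $\sqrt L$.

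\paragraph{Related literature.}
The closest paper is Guerre and Luo (2026), first circulated in 2019. We use their identification theorem, and the last step of our rank argument is a linearized form of their jump formula. Laffont, Ossard and Vuong (1995) estimate a constant number of buyers in a parametric model. An, Hu and Shum (2010) allow a random number and need a proxy and an instrument. Bugni and Wang (2023) use transaction prices for inference on tail features when the number of buyers diverges. With a known number of buyers, Armstrong (2013), Menzel and Morganti (2013) and Cherapanamjeri, Daskalakis, Ilyas and Zampetakis (2022) study rates of convergence from incomplete bid data, and Bierens and Song (2012) propose a minimum distance sieve estimator. Hirano and Porter (2003) and Chernozhukov and Hong (2004) treat parametric models with a density jump.

In the literature on mixtures with unknown components, weights are typically estimated using symmetry (Bordes, Mottelet and Vandekerkhove, 2006) or several independent measurements (Gassiat, Rousseau and Vernet, 2018). Here there is a single measurement, and equilibrium bidding supplies the restriction. The passage from an inequality between distances to a rate for a robust minimum distance estimator is classical; see Donoho and Liu (1988) and Chen (1995). Our efficient step uses the regularized weighting of Carrasco and Florens (2000). Chen and Santos (2018) explain the general link between overidentification and efficiency. What is new here is the stability of the auction model, which makes these tools applicable.

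Section 2 establishes stability, Section 3 turns to estimation, and Section 4 discusses limitations. Proofs are in Appendix A.

\section{The benchmark model and its stability}

\subsection{Setup and assumptions}

An item is sold by a first-price auction, without a binding reserve price, to $N$ risk-neutral buyers who know $N$. Their private values are i.i.d.\ and independent of $N$, with cdf $F$, pdf $f$ and quantile function $V=F^{-1}$. They play the symmetric equilibrium. The analyst sees only the winning bid $W$.

Fix $s>1$ and $\kappa\in(0,1/3]$, and put $r=\lceil s\rceil-1$. Let $\|V\|_{C^s}$ be the largest of the sup norms of $V,V',\ldots,V^{(r)}$ and the H\"older constant of order $s-r$ of $V^{(r)}$.

\bigskip
\textbf{Assumption N}. \textit{The support of $N$ is an unknown set $S=\{\underline n,\ldots,\on\}$ with $2\le\underline n\le\on\le1/\kappa$, and $p_n=\mathbb P(N=n)\ge\kappa$ for $n\in S$.}

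\bigskip
\textbf{Assumption IPV}. \textit{$V(0)\ge0$, $V'\ge\kappa$ on $[0,1]$, and $\|V\|_{C^s}\le1/\kappa$.}
\bigskip

These are the assumptions of Guerre and Luo, with a H\"older condition in place of continuity of $f$ and with bounds that permit uniform statements. Let $\Theta$ be the set of parameters $\theta=(p,V)$ that satisfy them, and let $\Theta_S$ be the subset with support $S$. Each $\Theta_S$ is convex, and compact in $\mathbb R^S\times C^1[0,1]$.

We write $m=\underline n$, $\uv=V(0)$ and $\ov=V(1)$, and set $p_n=0$ outside $S$. All bids lie in $I=[0,1/\kappa]$, and norms of functions of the bid are taken over $I$. A star marks objects attached to a second parameter $\theta^*$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $(s,\kappa)$ and may change from line to line.

Given $N=n$, the bid quantile function $B_n$ satisfies the usual equilibrium relations
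\begin{equation}\label{Bqf}
B_n(\alpha)=(n-1)\int_0^1t^{n-2}V(\alpha t)\,dt,
\qquad
V(\alpha)=B_n(\alpha)+\frac{\alpha B_n'(\alpha)}{n-1}.
\end{equation}
Let $G_n$ and $g_n$ be the associated cdf and pdf, with support $[\uv,\ob_n]$ where $\ob_n=B_n(1)$. The conditional cdf of $W$ is $H_n=G_n^n$. Its unconditional cdf $G=G_\theta$ and pdf $g$ are
\begin{equation}\label{Mix}
G=\sum_{n\in S}p_nH_n,
\qquad
g(b)=\sum_{n\in S:\,\ob_n>b}\frac{np_n}{n-1}\,\frac{H_n(b)}{V(G_n(b))-b}
\quad(b>\uv).
\end{equation}
Hence $g$ drops by $\Delta_n=np_n/\{(n-1)(\ov-\ob_n)\}$ at each of the points $\ob_m<\cdots<\ob_{\on}$.

Theorem 2.1 of Guerre and Luo (2026) implies that \emph{$\theta\mapsto G_\theta$ is one-to-one on $\Theta$}. In their argument, $m$ is the lower tail index of $G$, the number of jumps gives $\on$, and the $\Delta_n$ together with $\sum p_n=1$ give $\ov$ and $p$. That $V$ is then determined also follows from Proposition \ref{Over} below.

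\subsection{Expected payments and the linearized model}

As in Luo and Wan (2018), it helps to use an integral of the value quantile function as the parameter. A buyer of rank $\alpha$ expects to pay
\[
\pi_n(\alpha)=\alpha^{n-1}B_n(\alpha)=(n-1)\int_0^\alpha t^{n-2}V(t)\,dt .
\]
Integration by parts gives $\pi_n=A_n\pi_m$, where $A_m$ is the identity and, for $n>m$,
\begin{equation}\label{An}
A_nz(\alpha)=\frac{n-1}{m-1}\left[\alpha^{n-m}z(\alpha)-(n-m)\int_0^\alpha t^{n-m-1}z(t)\,dt\right].
\end{equation}
We always write $z_n=A_nz$. For absolutely continuous $z$,
\begin{equation}\label{Ander}
z_n'(\alpha)=\frac{n-1}{m-1}\,\alpha^{n-m}z'(\alpha).
\end{equation}
The map $x(\theta)=(p,\pi_m)$ is affine and one-to-one on $\Theta_S$. Its increments lie in the Hilbert space
\[
\mathcal X=\Big\{(q,z)\in\mathbb R^S\times L^2[0,1]:\ \sum_{n\in S} q_n=0\Big\},
\qquad \|(q,z)\|^2=|q|^2+\|z\|_2^2 .
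\]
Define $D_\theta:\mathcal X\to L^2(I)$ by
\begin{equation}\label{D}
D_\theta(q,z)=\sum_{n\in S}T_n,
\qquad
T_n(b)=q_nH_n(b)-np_n\,g_n(b)\,z_n(G_n(b)).
\end{equation}
Although the kinks of $G$ move with the parameter, $D_\theta$ is a derivative in a strong sense.

\begin{lemma}\label{Diff}
For each $\eta>0$ there is $e>0$ such that, for all $\theta,\theta^*\in\Theta_S$ with $\|x(\theta^*)-x(\theta)\|\le e$,
\[
\big\|G^*-G-D_\theta\big(x(\theta^*)-x(\theta)\big)\big\|_2\le\eta\,\|x(\theta^*)-x(\theta)\| .
\]
\end{lemma}

\subsection{Overidentification}

\subsubsection{Numerical example}

Let $V(\alpha)=\alpha$ and $p_2=p_3=1/2$. Then $G_2(b)=2b$ on $[0,1/2]$ and $G_3(b)=3b/2$ on $[0,2/3]$. Move probability from two to three buyers, in the direction $q=(-1,1)$, and look for a change $z$ of the expected payment that hides this move. Below the first jump, at $b=\alpha/2$, the equation $D_\theta(q,z)=0$ reads
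\[
z(\alpha)=-\frac12\alpha^2+\frac{27}{128}\alpha^3-\frac98\,z_3\!\left(\frac{3\alpha}4\right),\qquad 0\le\alpha\le1 .
\]
The right side involves $z$ only on $[0,3\alpha/4]$. The solution is the entire function $z=\sum_{k\ge2}c_k\alpha^k$ with
\[
c_2=-\frac12,\qquad c_3=\frac{135}{256},\qquad
c_{k+1}=-\frac94\,\frac{k}{k+1}\left(\frac34\right)^{k+1}c_k\quad(k\ge3).
\]
No freedom is left to fit the bids in $(1/2,2/3)$. There, at $b=2\alpha/3$, we have $D_\theta(q,z)=\alpha^3-1-\frac94z_3(\alpha)$. This entire function equals $-1$ at zero, so it cannot vanish on an interval. It runs from about $-0.33$ at $b=1/2$ to about $0.40$ at $b=2/3$. The change in participation is thus visible in the cdf at first order.

\subsubsection{The general case}

Both features of the example are general. First, given $p$, the bids below the first jump determine the whole model, and they do so without amplifying errors.

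\begin{proposition}\label{Over}
For all $\theta,\theta^*\in\Theta_S$,
\[
\max_{n\in S}\big(\|\pi_n^*-\pi_n\|_\infty+\|H_n^*-H_n\|_\infty\big)
\le C\Big(|p^*-p|+\sup_{b\le\min(\ob_m,\ob_m^*)}|G^*(b)-G(b)|\Big).
\]
\end{proposition}

Second, no change in values can offset a change in participation.

\begin{lemma}\label{Rank}
For all $\theta\in\Theta_S$ and $\xi\in\mathcal X$, $c\|\xi\|\le\|D_\theta\xi\|_2\le C\|\xi\|$.
\end{lemma}

The lower bound is the central step of the paper, and it does not follow from identification. It must hold for perturbations $z$ that are only square integrable. For these the changes in $\ov$ and in the jump sizes are not even defined. The proof shows that a perturbation which is invisible below the first jump is automatically smooth, including at $\alpha=1$. The jump argument can then be applied to it.

\subsection{Stability}

For a function $y$ on $I$, let $\omega_h(y)=\sup_{|b-b'|\le h}|y(b)-y(b')|$.

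\begin{theorem}\label{Stab}
Let $\theta,\theta^*\in\Theta$.
\begin{enumerate}
\item If $S^*\ne S$, then $\|G^*-G\|_2\ge c$.
\item If $S^*=S$, then
\[
\|x(\theta^*)-x(\theta)\|\le C\|G^*-G\|_2,
\qquad
\max_{n\in S}\|H_n^*-H_n\|_\infty\le C\|G^*-G\|_\infty .
\]
\item For each $a\in(0,1)$ there is $C_a$, depending only on $(a,s,\kappa)$, such that if $S^*=S$ and $h\in(0,1]$,
\[
\sup_{[a,1]}\big(|V^*-V|+h|V^{*\prime}-V'|\big)\le C_a\left(h^s+\frac{\omega_h(G^*-G)}h\right).
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) imply that, for all $\theta,\theta^*\in\Theta$,
\begin{equation}\label{Joint}
\sup_{n,b}\big|\mathbb P_{\theta^*}(N=n,W\le b)-\mathbb P_\theta(N=n,W\le b)\big|\le C\|G^*-G\|_\infty .
\end{equation}
In Kolmogorov distance, losing $N$ costs only a constant factor.

\section{Estimation}

Let $W_1,\ldots,W_L$ be i.i.d.\ winning bids, with empirical cdf $\wh G$.

\subsection{Estimation of the distribution of $N$}

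Take $\|\cdot\|$ to be either $\|\cdot\|_2$ or $\|\cdot\|_\infty$. Let $\wh\theta=(\wh p,\wh V)\in\Theta$, with support $\wh S$, be any estimator such that
\begin{equation}\label{MD}
\|G_{\wh\theta}-\wh G\|\le C\Big(\min_{\vartheta\in\Theta}\|G_\vartheta-\wh G\|+\frac1L\Big).
\end{equation}
An exact minimizer is one choice. No bandwidth, tail estimate or jump detection is involved.\footnote{For pointwise results, $(s,\kappa)$ need not be known. Let $\Theta^j$, $j\ge3$, be the increasing classes with $s=1+1/j$ and $\kappa=1/j$, and select the first one that fits $\wh G$ within $(\log L/L)^{1/2}$. By compactness and identification, this is the first class containing $\theta$ with probability tending to one.} The next result allows the model to hold only approximately.

\begin{theorem}\label{Rate}
Suppose that the $W_i$ have a cdf $G^\circ$ with $\|G^\circ-G_\theta\|_\infty\le\delta$ for some $\theta\in\Theta$ and $\delta\ge0$. For all $L\ge1$ and $t\ge1$, with probability at least $1-2e^{-2t^2}$,
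\[
|\wh p-p|\le C\left(\frac t{\sqrt L}+\delta\right).
\]
If (\ref{MD}) uses the sup norm, the same bound holds for $\max_n\|\wh p_n\wh H_n-p_nH_n\|_\infty$. If $\delta\le c$, then $\mathbb P(\wh S\ne S)\le Ce^{-cL}$.
\end{theorem}

Since $g$ is bounded, rounding errors or additive unobserved heterogeneity of size $\delta$ change $G$ by at most $C\delta$. So does contamination of a fraction $\delta$ of the auctions. These perturbations can erase the jumps or create new ones, but their effect on the error bound is only of order $\delta$.

Stability also gives finite-sample inference. Let $k_L$ be the $1-\gamma$ quantile of the Kolmogorov--Smirnov statistic. When $\delta=0$, the set $\{\vartheta\in\Theta:\sqrt L\|G_\vartheta-\wh G\|_\infty\le k_L\}$ covers $\theta$ with probability exactly $1-\gamma$. By (\ref{Joint}), its projection on $p$ has diameter at most $Ck_L/\sqrt L$. An empty set rejects the model. From now on we take $\delta=0$.

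\subsection{Estimation of the private value distribution}

To estimate values at the best rate we also fit the data on short intervals. Put $h=(\log L/L)^{1/(2s+1)}$ and
\[
Q(y)=\|y\|_\infty+\frac{\omega_h(y)}{\sqrt{h\log L}} .
\]
Let $\check\theta=(\check p,\check V)$ minimize $Q(G_\vartheta-\wh G)$ over $\Theta$, and let $\check f$ be its value density.

\begin{theorem}\label{Values}
Fix $a\in(0,1/2)$.
\begin{enumerate}
\item Uniformly over $\Theta$, $|\check p-p|=O_{\mathbb P}(L^{-1/2})$ and
\[
\sup_{[a,1]}|\check V-V|=O_{\mathbb P}(h^s),
\qquad
\sup_{[V(a),V(1-a)]}|\check f-f|=O_{\mathbb P}(h^{s-1}).
\]
\item These three rates are minimax even if $N$ and all bids are observed. That is, there is $c_a>0$ such that, for large $L$ and each of the three losses, every estimator errs by at least $c_a$ times the stated rate with probability at least $c_a$ under some $\theta\in\Theta$.
\item In the same sense and with the same data, $L^{-s/(2s+1)}$ is a lower bound for estimating $\ov$ or the jump size $\Delta_{\on}$.
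\end{enumerate}
\end{theorem}

The density $f$ has smoothness $R=s-1$, and $h^{s-1}=(\log L/L)^{R/(2R+3)}$ is the rate of Guerre et al.\ (2000) without covariates. Part (iii) shows that $p$ can be estimated faster than the quantities $\ov$ and $\Delta_n$ from which it was identified.

\subsection{Asymptotic normality and efficiency}

\paragraph{Parameters of interest.}
We consider $\ell(x(\theta))$, where $\ell$ is a continuous linear functional on $\mathbb R^S\times L^2[0,1]$. Examples are $p_n$, $\mathbb E[N]$, and the expected revenue $k\int_0^1A_k\pi_m$ from any number $k\ge m$ of buyers, including numbers larger than $\on$. We identify the restriction of $\ell$ to $\mathcal X$ with an element of $\mathcal X$, and write $^\top$ for adjoints.

\paragraph{A one-step estimator.}
Let $\Gamma_\theta$ be the integral operator on $L^2(I)$ with kernel $G(\min(b,b'))-G(b)G(b')$. For $\rho\in(0,1]$, set $\Omega=(\Gamma_\theta+\rho)^{-1}$ and
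\[
M_{\theta,\rho}=(D_\theta^\top\Omega D_\theta)^{-1}D_\theta^\top\Omega,
\qquad
\sigma^2_\rho(\theta)=\big\langle M_{\theta,\rho}^\top\ell,\ \Gamma_\theta M_{\theta,\rho}^\top\ell\big\rangle .
\]
The inverse exists and is bounded by Lemma \ref{Rank}. The estimator is one generalized least squares step from $\wh\theta$,
\[
\widetilde x_\rho=x(\wh\theta)+M_{\wh\theta,\rho}\big(\wh G-G_{\wh\theta}\big).
\]
It is computed with the support $\wh S$, which equals $S$ with probability tending to one.

Call $\theta$ \emph{interior} if $\min_Sp_n>\kappa$, $\min V'>\kappa$ and $\|V\|_{C^s}<1/\kappa$. A \emph{smooth submodel} is a path $t\mapsto(p+tq,V+tw)$, where $\sum_Sq_n=0$ and $w\in C^\infty[0,1]$ vanishes near zero and leaves every $\ob_n$, $n\in S$, unchanged. The last restriction is natural, since moving a density jump is not a regular perturbation.

\begin{theorem}\label{Eff}
Let $\theta\in\Theta$.
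\begin{enumerate}
\item For fixed $\rho$, $\sqrt L(\widetilde x_\rho-x(\theta))$ converges in distribution in $\mathcal X$ to a centered Gaussian element. In particular $\sqrt L\,\ell(\widetilde x_\rho-x(\theta))\Rightarrow\mathcal N(0,\sigma_\rho^2(\theta))$, and $\sigma^2_\rho(\wh\theta)$ is consistent for $\sigma^2_\rho(\theta)$.
\item If $\theta$ is interior, the semiparametric efficiency bound for $\ell(x(\theta))$ is finite and equals $\lim_{\rho\downarrow0}\sigma_\rho^2(\theta)$. There is a sequence $\rho_L^0\to0$, depending only on $(s,\kappa)$, such that $\ell(\widetilde x_{\rho_L})$ is regular and attains the bound for every deterministic $\rho_L\to0$ with $\rho_L\ge\rho^0_L$.
\item If $\theta$ is interior, then in every smooth submodel the Fisher information in $W$ is at least $c$ times the Fisher information in $(W,N)$.
\end{enumerate}
\end{theorem}

The bound for $p_n$ is at least $p_n(1-p_n)$, its value when $N$ is observed. For a functional that depends only on the jump locations it is zero.

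\subsection{Computation and auction covariates}

\paragraph{Computation.}
The criterion in (\ref{MD}) need not be convex, but it can be replaced by a short sequence of convex problems. From a starting value $\theta_0\in\Theta_S$, iterate
\begin{equation}\label{GN}
\theta_{j+1}=\arg\min_{\vartheta\in\Theta_S}\big\|\wh G-G_{\theta_j}-D_{\theta_j}\big(x(\vartheta)-x(\theta_j)\big)\big\|_2^2 .
\end{equation}

\begin{proposition}\label{Comp}
Fix a dense sequence in $\Theta$. Run $\lceil\log_2L\rceil$ steps of (\ref{GN}) from each of its first $k$ terms, and keep the final iterate whose cdf is closest to $\wh G$ in $L^2$. There is $k_0$, independent of $L$ and of the data, such that the output satisfies (\ref{MD}) for the $L^2$ norm whenever $k\ge k_0$.
\end{proposition}

Thus $k$ may be allowed to grow arbitrarily slowly with $L$.

\paragraph{Auction covariates.}
If values are shifted by $X^\top\beta$, the observed price is $\widetilde W=X^\top\beta+W$. Guerre and Luo point out that least squares is biased when $N$ depends on $X$, and that its residuals may then have no jumps. The boundary regression of Smith (1994) avoids this. Let $(\wh\beta_0,\wh\beta)$ minimize $\sum_i(t_0+X_i^\top t)$ subject to $t_0+X_i^\top t\ge\widetilde W_i$ for all $i$.

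\begin{proposition}\label{Cov}
Suppose that auctions are i.i.d., that $X$ is bounded with a nonsingular variance matrix, that the unshifted values are independent of $(X,N)$, and that $\mathbb P(N=\on\mid X)$ is bounded away from zero. Then $|\wh\beta-\beta|=O_{\mathbb P}(\log L/L)$. If $\wh G$ is replaced by the empirical cdf of the $\widetilde W_i-X_i^\top\wh\beta$, the rates in Theorems \ref{Rate} and \ref{Values}-(i) and the limits in Theorem \ref{Eff}-(i) hold for each such data generating process.
\end{proposition}

\section{Final remarks}

In the benchmark model, winning bids alone deliver the rates of convergence that complete bid data would deliver for participation and for the value density. Density jumps establish identification, but they need not be measured. Equilibrium ties the upper part of the winning bid distribution to its lower part, and this restriction determines participation at the parametric rate.

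The results have three limitations. The stability constant and the sequence $\rho_L^0$ are obtained by compactness and are not explicit. The constant may be large when $\on$ is large or some $p_n$ is small, although the proposed confidence sets and standard errors do not require knowing it. Next, the optimal rates for values exclude a neighborhood of the lowest value, where winning bids are rare. Finally, we do not cover the extensions of Guerre and Luo to buyer uncertainty or to substantial unobserved heterogeneity. Under buyer uncertainty all mixture components have the same order at the lowest bid, so the upward recursion need not contract. Whether participation can then be estimated at the rate $\sqrt L$ is an open question.

\appendix
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{lemma}{0}
\section*{Appendix A: proofs}

\subsection{Preliminary bounds}

From (\ref{Bqf}), $B_n$ belongs to $C^1[0,1]\cap C^2(0,1]$ and
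\begin{gather*}
B_n'(\alpha)=(n-1)\int_0^1t^{n-1}V'(\alpha t)\,dt,\qquad \alpha B_n''=(n-1)V'-nB_n',\\
B_{n+1}(\alpha)-B_n(\alpha)=\alpha\int_0^1t^{n-1}(1-t)V'(\alpha t)\,dt .
\end{gather*}
Hence the $B_n'$ are equicontinuous over $\Theta$, and
\begin{equation}\label{Bounds}
\kappa/2\le B_n'\le1/\kappa,\quad |B_n''|\le C/\alpha,\quad V-B_n\ge c\alpha,\quad B_{n+1}-B_n\ge c\alpha .
\end{equation}
For $\lambda=\lambda(\kappa)<1$ close enough to one, $B_k(\lambda\alpha)\ge B_k(\alpha)-(1-\lambda)\alpha/\kappa\ge B_n(\alpha)$ for $n<k$ in $S$. Therefore
\begin{equation}\label{Lambda}
G_k(b)\le\lambda G_n(b)\qquad\text{for }n<k\text{ and }b\le\ob_n .
\end{equation}
We will use that $\sum_{j\ge0}C^j\lambda^{j(j-1)/2}$ is finite for every $C$.

\subsection{Proof of Proposition \ref{Over}}

Put $(q,z)=x(\theta^*)-x(\theta)$, so that $z_n=\alpha^{n-1}(B_n^*-B_n)$. Let $\varepsilon$ be the supremum on the right side of the claim, and let $Z(a)=\sup_{[0,a]}|z|$. By (\ref{An}), $|z_n(\alpha)|\le C\alpha^{n-m}Z(\alpha)$.

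\subparagraph{Step 1.} For all $b$ and $n\in S$,
\begin{equation}\label{Hz}
|H_n^*(b)-H_n(b)|\le C\,\big|z_n\big(\max\{G_n(b),G_n^*(b)\}\big)\big| .
\end{equation}
By symmetry, suppose that $\alpha=G_n(b)>\alpha^*=G_n^*(b)$. Since $\alpha>0$ and $\alpha^*<1$, we have $B_n(\alpha)\le b\le B_n^*(\alpha^*)$. Thus $B_n^*(\alpha)-B_n(\alpha)\ge c(\alpha-\alpha^*)$, and (\ref{Hz}) follows from $\alpha^n-(\alpha^*)^n\le n\alpha^{n-1}(\alpha-\alpha^*)$.

\subparagraph{Step 2.} For $a\in(0,1]$ and $b=\min\{B_m(a),B_m^*(a)\}$,
\begin{equation}\label{zH}
|z(a)|\le C\big(|H_m^*(b)-H_m(b)|+\varepsilon\big).
\end{equation}
By symmetry, suppose that $b=B_m(a)$, and put $a^*=G_m^*(b)\le a$. If $a^*>0$, then $b=B_m^*(a^*)$ and
\[
0\le z(a)\le Ca^{m-1}(a-a^*)\le C\big(a^m-(a^*)^m\big),
\]
as required. If $a^*=0$, then $\uv+ca\le b\le\uv^*$, so that
\[
0\le z(a)\le a^{m-1}(\uv^*-\uv+Ca)\le C(\uv^*-\uv)^m .
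\]
At the point $\min(\uv^*,\ob_m)$, $G^*$ vanishes and $G\ge c(\uv^*-\uv)^m$. Hence $z(a)\le C\varepsilon$.

\subparagraph{Step 3.} At the same point $b$,
\[
p_m(H_m^*-H_m)=G^*-G-\sum_nq_nH_n^*-\sum_{n>m}p_n(H_n^*-H_n).
\]
For $n>m$, (\ref{Lambda}) shows that $G_n(b)$ and $G_n^*(b)$ are at most $\lambda a$. By (\ref{Hz}) the last sum is then bounded by $CaZ(\lambda a)$. So (\ref{zH}) bounds $|z(a)|$ by a nondecreasing function of $a$, and we obtain
\[
Z(a)\le C(\varepsilon+|q|)+CaZ(\lambda a).
\]
Since $Z$ is bounded, iteration gives $Z(1)\le C(\varepsilon+|q|)\sum_jC^j\lambda^{j(j-1)/2}$. Together with (\ref{Hz}), this proves the proposition. \hfill$\square$

\subsection{Proof of Lemma \ref{Diff}}

Put $(q,z)=x(\theta^*)-x(\theta)$ and $\delta=\max\{\|V^*-V\|_\infty,\|V^{*\prime}-V'\|_\infty\}$. The remainder is zero if $\delta=0$, so assume $\delta>0$. Since $x$ is continuous and one-to-one on the compact set $\Theta_S$, $\delta\to0$ uniformly as $e\to0$. All $o(1)$ terms below are uniform in this limit.

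The cross term $\sum q_n(H_n^*-H_n)$ is $O(\delta|q|)$ by (\ref{Hz}), and $\|z_n\|_2\le C\|z\|_2$. It therefore suffices to show that
\[
E=H_n^*-H_n+ng_n\,z_n\circ G_n\quad\text{satisfies}\quad\|E\|_2=o(1)\|z_n\|_2 .
\]
Let $u=B_n^*-B_n$, $u_0=|u(0)|$ and $u_1=|u(1)|$. We have $|u|,|u'|\le\delta$. Hence $|u|\ge u_j/2$ within distance $u_j/(2\delta)\le1/2$ of the endpoint $j$, and
\begin{equation}\label{Ends}
\|z_n\|_2^2\ge c\big(u_0^{2n+1}\delta^{1-2n}+u_1^3\delta^{-1}\big).
\end{equation}
Below $\uv$, $|E|\le Cu_0^n$ on an interval of length $u_0$ and $E=0$ elsewhere. Above $\ob_n$, $|E|\le Cu_1$ on an interval of length $u_1$ and $E=0$ elsewhere. By (\ref{Ends}), these regions contribute $o(1)\|z_n\|_2^2$ to $\|E\|_2^2$.

Now let $b=B_n(\alpha)$. Extend $B_n^*$ to a $C^1$ function on $\mathbb R$ that is affine on each side of $[0,1]$, and let $\alpha^*$ solve $B_n^*(\alpha^*)=b$. The mean value theorem and equicontinuity give $\alpha^*-\alpha=-g_n(b)u(\alpha)(1+o(1))$. Since $H_n^*(b)=\min\{1,\max(\alpha^*,0)^n\}$, Taylor's formula yields
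\[
|E(b)|\le o(1)|z_n|+C\big(\alpha^{n-2}u^2+|u|^n\big)+C|u|\,\mathbf 1\{1-\alpha\le C|u|\},
\]
where the functions on the right are evaluated at $\alpha$.

Consider the second term. For $\alpha\ge u_0/\sqrt\delta$ we have $|u|\le2\sqrt\delta\,\alpha$, so it is at most $C\sqrt\delta\,|z_n|$. For $\alpha\le u_0/\sqrt\delta$ we have $|u|\le2u_0$, and the integral of its square over this region is at most $Cu_0^{2n+1}\delta^{3/2-n}$. This is $o(1)\|z_n\|_2^2$ by (\ref{Ends}).

Where the third term is nonzero, $|u|\le u_1+\delta(1-\alpha)\le u_1+C\delta|u|$. For small $\delta$ this gives $|u|\le2u_1$ and $1-\alpha\le Cu_1$. The integral of its square is thus at most $Cu_1^3=o(1)\|z_n\|_2^2$. \hfill$\square$

\subsection{Proof of Lemma \ref{Rank}}

Let $\tau_n=G_n\circ B_m$. For $n>m$, (\ref{Bounds}) and (\ref{Lambda}) give $\tau_n\in C^2(0,1]$, $\tau_n(\alpha)\le\lambda\alpha$, $c\le\tau_n'\le C$ and $|\tau_n''|\le C/\alpha$. Define
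\[
Kz=\sum_{n>m}\frac{np_n}{mp_m}\,\tau_n'\cdot(z_n\circ\tau_n).
\]
Evaluate $y=D_\theta(q,z)$ at $b=B_m(\alpha)$ and use $(g_n\circ B_m)B_m'=\tau_n'$. This gives
\begin{equation}\label{Volt}
z+Kz=\frac{B_m'}{mp_m}\Big(\sum_nq_n\tau_n^n-y\circ B_m\Big)\qquad\text{a.e.\ on }[0,1].
\end{equation}

We solve this equation in three Banach spaces. The first is $L^2[0,1]$. The second, $\mathcal C$, consists of the $z\in C[0,1]\cap C^1(0,1]$ with $z(0)=0$ and finite norm $\sup|z'|$. The third, $\mathcal E$, is used for Theorem \ref{Eff}. It consists of the absolutely continuous $z$ with $z(0)=0$ and $\|z\|_{\mathcal E}^2=\int_0^1(z')^2\alpha^{1-m}d\alpha<\infty$. Both $\mathcal C$ and $\mathcal E$ embed continuously in $L^2$, and the $\tau_n^n$ have bounded norm in all three spaces. We use Hardy's inequality: for $z(0)=0$ and $n\ge2$,
\begin{equation}\label{Hardy}
\int_0^az^2\alpha^{-1-n}d\alpha\le\frac4{n^2}\int_0^a(z')^2\alpha^{1-n}d\alpha .
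\end{equation}

\begin{lemma}\label{Inv}
On each of $L^2$, $\mathcal C$ and $\mathcal E$, multiplication by $B_m'$ has norm at most $C$, and $\mathrm{Id}+K$ has an inverse of norm at most $C$.
\end{lemma}

\noindent\textit{Proof.} Write $\|z\|_{(a)}$ for the norm computed on $[0,a]$. Three facts hold in each space. First, $\|z_n\|_{(a)}\le Ca^{n-m}\|z\|_{(a)}$. In $L^2$ this follows from (\ref{An}) and the Cauchy--Schwarz inequality, and in the other two spaces from (\ref{Ander}). Second, $\|z\circ\tau_n\|_{(a)}\le C\|z\|_{(\lambda a)}$ for $n>m$, by the chain rule and a change of variables. Third, $\|\mu z\|_{(a)}\le C\|z\|_{(a)}$ whenever $\mu\in C^1(0,1]$ and $|\mu|+\alpha|\mu'|\le C$. In $\mathcal C$ this uses $|z(\alpha)|\le\alpha\|z\|_{(a)}$, and in $\mathcal E$ it uses (\ref{Hardy}).

Both $B_m'$ and $\tau_n'$ are such multipliers. Hence $\|Kz\|_{(a)}\le Ca\|z\|_{(\lambda a)}$, and so $\|K^j\|\le C^j\lambda^{j(j-1)/2}$. The inverse is $\sum_j(-K)^j$. \hfill$\square$

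\subparagraph{Step 1: $D_\theta$ is one-to-one.}
Suppose that $D_\theta(q,z)=0$ with $z\in L^2$. The right side of (\ref{Volt}) then belongs to $\mathcal C$. By Lemma \ref{Inv}, the equation has a solution in $\mathcal C$ and only one solution in $L^2$. Hence $z\in\mathcal C$.

It follows that $T_n$ in (\ref{D}) is $C^1$ on $(\uv,\ob_n]$ and equals $q_n$ above $\ob_n$. The point $\ob_n$ is interior to $I$, and every $T_k$ with $k\ne n$ is $C^1$ near it. Since $\sum_kT_k=0$, neither $T_n$ nor $T_n'$ can jump at $\ob_n$. The first condition gives $z_n(1)=0$. The second then gives
\[
nq_ng_n(\ob_n)-np_ng_n(\ob_n)^2z_n'(1)=0,
\]
where $g_n(\ob_n)=1/\{(n-1)(\ov-\ob_n)\}$ is the left limit. By (\ref{Ander}),
\[
q_n=\frac{p_n}{\ov-\ob_n}\,\frac{z'(1)}{m-1}\qquad\text{for all }n\in S.
\]
The $q_n$ have the same sign and sum to zero, so $q=0$. Then (\ref{Volt}) gives $z=0$.

\subparagraph{Step 2: continuity in $\theta$.}
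The operator $w\mapsto g_n\cdot(w\circ G_n)$ from $L^2[0,1]$ to $L^2(I)$ has adjoint $y\mapsto y\circ B_n$. Both are uniformly bounded, which proves the upper bound of the lemma. For continuous $w$ and $y$, their images depend continuously on $\theta$ in $L^2$, by dominated convergence. By density this holds for all $w$ and $y$. Hence $\theta\mapsto D_\theta$ and $\theta\mapsto D_\theta^\top$ are strongly continuous on $\Theta_S$.

\subparagraph{Step 3: the uniform lower bound.}
By (\ref{Volt}) and Lemma \ref{Inv},
\begin{equation}\label{zq}
\|z\|_2\le C\big(|q|+\|D_\theta(q,z)\|_2\big).
\end{equation}
Suppose that $\|(q^j,z^j)\|=1$ and $D_{\theta_j}(q^j,z^j)\to0$. Along a subsequence, $\theta_j\to\theta$, $q^j\to q$, and $z^j\to z$ weakly. By (\ref{zq}), $q\ne0$. For every $y\in L^2(I)$, Step 2 gives
\[
\langle D_\theta(q,z),y\rangle=\lim_j\langle(q^j,z^j),D_{\theta_j}^\top y\rangle=0 .
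\]
This contradicts Step 1. There are finitely many supports $S$, so the constant depends only on $(s,\kappa)$. \hfill$\square$

\subsection{Proof of Theorem \ref{Stab}}

\subparagraph{Parts (i) and (ii).}
The map $\theta\mapsto G_\theta\in L^2(I)$ is continuous and one-to-one. The images of the $\Theta_S$ are therefore disjoint compact sets, which gives (i). Let $c_0$ be the lower constant in Lemma \ref{Rank}, and take $e$ from Lemma \ref{Diff} with $\eta=c_0/4$. If $\|x(\theta^*)-x(\theta)\|\le e$, the two lemmas give
\begin{equation}\label{BiLip}
\tfrac34c_0\|x(\theta^*)-x(\theta)\|\le\|G^*-G\|_2\le C\|x(\theta^*)-x(\theta)\| .
\end{equation}
On the compact set of pairs with $\|x(\theta^*)-x(\theta)\|\ge e$, $\|G^*-G\|_2$ is bounded away from zero. This proves the first inequality in (ii). The second follows from the first and Proposition \ref{Over}.

\subparagraph{Part (iii).}
Constants may now depend on $a$. If $u$ has $C^s$ norm at most $C$ on an interval $\mathcal J$ of length $h$, then
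\begin{equation}\label{Interp}
\sup_{\mathcal J}\big(|u|+h|u'|\big)\le C\Big(h^s+\frac1h\sup_{\mathcal J'\subset\mathcal J}\Big|\int_{\mathcal J'}u\Big|\Big),
\end{equation}
where $\mathcal J'$ ranges over subintervals. To see this, replace $u$ by its Taylor polynomial of degree $r$, which changes both sides by $O(h^s)$. Then rescale $\mathcal J$ to $[0,1]$ and use the equivalence of norms on polynomials of degree at most $r$.

Put $\nu=h^s+\omega_h(G^*-G)/h$ and $w=V^*-V$. Summing increments gives $\|G^*-G\|_\infty\le C\nu$. We may assume that $\nu$, and hence $h$, is small, since the claim is otherwise trivial. We may also assume that $a\le\kappa^2/4$, so that $b_0=B_{\on}(a)\le\ob_m-\kappa/4$. For $b\ge b_0$ every $G_n(b)$ is at least $a$. Part (ii) and Proposition \ref{Over} therefore give
\begin{equation}\label{Close}
|p^*-p|+|\ob_n^*-\ob_n|+\sup_{b\ge b_0}|G_n^*(b)-G_n(b)|\le C\nu .
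\end{equation}

Remove from $[b_0,\ob_{\on}]$ the closed segments joining $\ob_n$ to $\ob_n^*$, and call the remainder $U$. It is a union of intervals of length at least $c$. On each of them the sums (\ref{Mix}) for $g$ and $g^*$ have the same index set, and $g^*-g$ has bounded $C^s$ norm. Indeed, by (\ref{Bqf}), $B_n$ and $B_n^*$ have bounded $C^{s+1}$ norm on $[a/2,1]$. Thus (\ref{Interp}) gives $\sup_U|g^*-g|\le C\nu$.

Subtracting the two sums and using (\ref{Close}), we get for $b\in U$
\[
g(b)-g^*(b)=\sum_{n:\,\ob_n>b}\frac{np_n}{n-1}\,
\frac{H_n(b)\,w(G_n(b))}{\{V(G_n(b))-b\}\{V^*(G_n^*(b))-b\}}+O(\nu).
\]
By (\ref{Bounds}), the coefficients of the $w(G_n(b))$ lie in $[c,C]$. Isolating $n=\on$ yields
\[
|w(G_{\on}(b))|\le C\nu+C\sum_{n<\on:\,\ob_n>b}|w(G_n(b))| .
\]
By (\ref{Lambda}), each $G_n(b)$ on the right is at least $G_{\on}(b)+2d$, where $2d=a(1/\lambda-1)$. Every $\alpha\in[a,1]$ lies within $C\nu\le d$ of $G_{\on}(U)$, and $w$ is Lipschitz. Put $\Lambda(\alpha)=\sup_{[\alpha,1]}|w|$, with $\Lambda(\alpha)=0$ for $\alpha>1$. Then $\Lambda(\alpha)\le C\nu+C\Lambda(\alpha+d)$ for $\alpha\ge a$. At most $\lceil1/d\rceil$ iterations give $\Lambda(a)\le C\nu$. Applying (\ref{Interp}) to $w$ bounds $h|w'|$ as well. \hfill$\square$

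\subsection{Proof of Theorem \ref{Rate}}

By Massart (1990), $\|\wh G-G^\circ\|_\infty\le t/\sqrt L$ with probability at least $1-2e^{-2t^2}$. On this event, (\ref{MD}) and the triangle inequality give $\|G_{\wh\theta}-G_\theta\|\le C(t/\sqrt L+\delta)$. If $\wh S=S$, the bounds follow from Theorem \ref{Stab}-(ii). If $\wh S\ne S$, Theorem \ref{Stab}-(i) gives $t/\sqrt L+\delta\ge c$, and the bounds are trivial. The last claim follows by taking $t$ to be a small multiple of $\sqrt L$. \hfill$\square$

\subsection{Proof of Theorem \ref{Values}}

\subparagraph{Upper bounds.}
The increments of the centered uniform empirical cdf over intervals of length $Ch$ are uniformly $O_{\mathbb P}(\sqrt{h\log L/L})$ (Stute, 1982). Since $g\le C$, the probability integral transform gives $Q(\wh G-G)=O_{\mathbb P}(L^{-1/2})$ uniformly over $\Theta$. As $Q$ is a norm, $Q(G_{\check\theta}-G)\le2Q(\wh G-G)$. Hence
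\[
\|G_{\check\theta}-G\|_\infty=O_{\mathbb P}(L^{-1/2}),\qquad \omega_h(G_{\check\theta}-G)/h=O_{\mathbb P}(h^s).
\]
Theorem \ref{Stab} gives the rates for $\check p$ and $\check V$, and the rate $h^{s-1}$ for $\check V'$ on $[a,1]$.

Let $v=V(\alpha)$ with $\alpha\in[a,1-a]$. Since $\check V'\ge\kappa$, with probability tending to one $v=\check V(\check\alpha)$, where $|\check\alpha-\alpha|=O_{\mathbb P}(h^s)$ uniformly in $\alpha$. Then
\[
|\check f(v)-f(v)|\le C|\check V'(\check\alpha)-V'(\alpha)|\le C|\check\alpha-\alpha|^{\min(1,s-1)}+O_{\mathbb P}(h^{s-1})=O_{\mathbb P}(h^{s-1}).
\]

\subparagraph{Lower bounds.}
We use Theorems 2.2 and 2.5 of Tsybakov (2009). Suppose that some hypotheses are pairwise $2d$ apart. Then every estimator errs by $d$ with probability bounded away from zero under one of them, in either of two cases. In the first there are two hypotheses with bounded Kullback--Leibler divergence. In the second there are a null and $k\ge2$ alternatives, each with divergence at most $(\log k)/10$ from the null.

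Take as null $V_0(\alpha)=\alpha$ and $p_2=p_3=1/2$, and let $\gamma>0$ be small. Changing $p_2$ by $\gamma/\sqrt L$ gives the bound for $p$.

Let $\zeta\ne0$ be a smooth function supported in $[0,1]$ and orthogonal to affine functions. Choose $k\ge c_a/h$ disjoint intervals $[\alpha_j,\alpha_j+h]\subset(a,1-a)$ and put
\[
V_j(\alpha)=\alpha+\gamma h^s\zeta\big((\alpha-\alpha_j)/h\big).
\]
These functions satisfy Assumption IPV. By orthogonality, $B_2$ and $B_3$ change only on $[\alpha_j,\alpha_j+h]$, and by (\ref{Bqf}) their derivatives change by $O(\gamma h^s)$. The bid densities, which are constant under the null, keep their supports and change by $O(\gamma h^s)$ on intervals of length $O(h)$. The divergence for the complete data is therefore at most $C\gamma^2Lh^{2s+1}=C\gamma^2\log L$. This is at most $(\log k)/10$ for small $\gamma$ and large $L$. The $V_j$ are $c\gamma h^s$ apart and their value densities are $c\gamma h^{s-1}$ apart, which proves (ii).

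For (iii), use a single alternative with $h=L^{-1/(2s+1)}$ and $\alpha_1=1-h$. Take $\zeta$ smooth on $(-\infty,1]$, zero on $(-\infty,0]$, orthogonal to affine functions on $[0,1]$, and with $\zeta(1)=1$. The $\ob_n$ are unchanged and the divergence is bounded as before. But $\ov$ changes by $\gamma h^s$, and so each $\Delta_n$ changes by at least $c\gamma h^s$. \hfill$\square$

\subsection{Proof of Theorem \ref{Eff}}

\subparagraph{Step 1: a uniform linear expansion.}
Put $\mathbb G_L=\sqrt L(\wh G-G)$ and work on the event $\wh S=S$. Since $M_{\wh\theta,\rho}D_{\wh\theta}$ is the identity,
\[
\sqrt L\big(\widetilde x_\rho-x(\theta)\big)=M_{\wh\theta,\rho}\mathbb G_L
+\sqrt L\,M_{\wh\theta,\rho}\big[G-G_{\wh\theta}-D_{\wh\theta}\big(x(\theta)-x(\wh\theta)\big)\big].
\]
Fix an integer $j$ and let $\rho\in[1/j,1]$. The operators $M_{\theta,\rho}$ are then uniformly bounded, by Lemma \ref{Rank}. By Theorem \ref{Stab}, $\|x(\wh\theta)-x(\theta)\|=O_{\mathbb P}(L^{-1/2})$. Lemma \ref{Diff} shows that the second term is $o_{\mathbb P}(1)$, uniformly in $\theta$ and $\rho$.

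The operators $D_\theta$ and $D_\theta^\top$ are strongly continuous, $\Omega$ is norm continuous, and $D_\theta^\top\Omega D_\theta$ is uniformly positive definite. Hence $(\theta,\rho,y)\mapsto M_{\theta,\rho}y$ is continuous, and so is $\sigma_\rho^2(\theta)$.

The $\mathbb G_L$ are tight in $L^2(I)$, uniformly in $L$ and $\theta$. Indeed, for the cosine basis $(e_k)_{k\ge0}$ of $L^2(I)$,
\[
\mathbb E\langle\mathbb G_L,e_k\rangle^2=\mathrm{Var}\Big(\int_W^{1/\kappa}e_k\Big)\le C(1+k)^{-2}.
\]
A continuous map is uniformly continuous on compact sets, and $\wh\theta$ is uniformly consistent. So there is $L_j$ such that, for all $L\ge L_j$ and $\theta\in\Theta$,
\begin{equation}\label{Lin}
\mathbb P_\theta\Big(\wh S\ne S\ \text{ or }\sup_{1/j\le\rho\le1}\big\|\sqrt L(\widetilde x_\rho-x(\theta))-M_{\theta,\rho}\mathbb G_L\big\|>\frac1j\Big)\le\frac1j .
\end{equation}
Part (i) follows from the central limit theorem in Hilbert space. Take $L_j$ strictly increasing and put $\rho_L^0=1/j$ for $L_j\le L<L_{j+1}$.

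\subparagraph{Step 2: the limiting influence function.}
Drop $\theta$ from the notation, and let $L_0^2(G)$ be the space of centered square integrable functions of $W$. Define $J:L^2_0(G)\to L^2(I)$ by $J\psi(b)=\mathbb E[\psi(W)\mathbf 1\{W\le b\}]$. Then
\[
J^\top\phi(W)=\int_I\phi(b)\big(\mathbf 1\{W\le b\}-G(b)\big)db,\qquad \Gamma=JJ^\top .
\]
With $\phi_\rho=M_\rho^\top\ell$, we have $\ell(M_\rho\mathbb G_L)=L^{-1/2}\sum_iJ^\top\phi_\rho(W_i)$.

By construction $D^\top\phi_\rho=\ell$, and $(\Gamma+\rho)\phi_\rho$ lies in the range of $D$, hence is orthogonal to $\ker D^\top$. So $\phi_\rho$ minimizes $\|J^\top\phi\|^2+\rho\|\phi\|_2^2$ subject to $D^\top\phi=\ell$. As $\rho\to0$, $\|J^\top\phi_\rho\|$ therefore tends to the infimum of the norm over the affine set $\{J^\top\phi:D^\top\phi=\ell\}$. By the parallelogram law, $J^\top\phi_\rho$ converges to the element $\psi_\ell$ of least norm in the closure of that set. Thus $\sigma_\rho^2\to\|\psi_\ell\|^2$, and (\ref{Lin}) gives
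\begin{equation}\label{AL}
\sqrt L\,\ell\big(\widetilde x_{\rho_L}-x(\theta)\big)=\frac1{\sqrt L}\sum_{i=1}^L\psi_\ell(W_i)+o_{\mathbb P}(1).
\end{equation}
The range of $D$ is closed by Lemma \ref{Rank}. Hence
\[
\mathcal T=\{\psi\in L_0^2(G):J\psi=D\xi\text{ for some }\xi\in\mathcal X\}
\]
is the orthogonal complement of $J^\top(\ker D^\top)$, and $\psi_\ell\in\mathcal T$. If $J\psi=D\xi$, then
\begin{equation}\label{Grad}
\langle\psi_\ell,\psi\rangle=\lim_{\rho\to0}\langle\phi_\rho,D\xi\rangle=\ell(\xi).
\end{equation}
It remains to show that $\mathcal T$ is the tangent space of the model.

\subparagraph{Step 3: description of $\mathcal T$.}
Let $\mathcal E_0=\{z\in\mathcal E:z_n(1)=0\text{ for all }n\in S\}$, a closed subspace of finite codimension in $\mathcal E$.

Suppose that $J\psi=D(q,z)$. Since $g(B_m(\alpha))\le C\alpha^{m-1}$, we have $\|(J\psi)\circ B_m\|_{\mathcal E}\le C\|\psi\|$. Lemma \ref{Rank} gives $|q|\le C\|\psi\|$. By (\ref{Volt}) and Lemma \ref{Inv}, $z\in\mathcal E$ and
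\begin{equation}\label{InfLow}
|q|^2+\|z\|_{\mathcal E}^2\le C\|\psi\|^2 .
\end{equation}
Continuity of $J\psi$ at each $\ob_n$ forces $z_n(1)=0$, so $z\in\mathcal E_0$.

Conversely, let $(q,z)\in\mathcal X$ with $z\in\mathcal E_0$. At $b=B_n(\alpha)$, (\ref{Bounds}) gives
\[
H_n'\ge c\alpha^{n-1},\qquad |T_n'|\le C\big(|q|\alpha^{n-1}+|z_n'|+|z_n|/\alpha\big).
\]
By (\ref{Ander}), $(z_n')^2\alpha^{1-n}\le C(z')^2\alpha^{1-m}$. Put $\psi=\sum_nT_n'/g$. The Cauchy--Schwarz inequality and (\ref{Hardy}) give
\begin{equation}\label{InfUp}
\|\psi\|^2\le\sum_n\int_{\uv}^{\ob_n}\frac{(T_n')^2}{p_nH_n'}\,db\le C\big(|q|^2+\|z\|_{\mathcal E}^2\big).
\end{equation}
Since $z_n(0)=z_n(1)=0$, each $T_n$ is absolutely continuous on $I$. Hence $\psi$ has mean $\sum q_n=0$, and $J\psi=D(q,z)$. So $(q,z)\mapsto\psi$ is an isomorphism from $\{q:\sum q_n=0\}\times\mathcal E_0$ onto $\mathcal T$.

\subparagraph{Step 4: the tangent space.}
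Let $\theta_t$ be any path in $\Theta$ through $\theta$ that is differentiable in quadratic mean, with score $\psi$. Then $(G_{\theta_t}-G)/t\to J\psi$ uniformly. By Theorem \ref{Stab}, $\theta_t\in\Theta_S$ for small $t$ and $\|x(\theta_t)-x(\theta)\|=O(t)$. By Lemmas \ref{Diff} and \ref{Rank}, $(x(\theta_t)-x(\theta))/t$ converges to some $\xi$ with $D\xi=J\psi$. Hence $\psi\in\mathcal T$. By (\ref{Grad}), $\ell(x(\theta_t))$ has derivative $\langle\psi_\ell,\psi\rangle$.

Smooth functions that vanish near zero are dense in $\mathcal E$. Those that lie in $\mathcal E_0$ are dense in $\mathcal E_0$, because it is closed and has finite codimension. For such a $z$, put $w=z'/\{(m-1)\alpha^{m-2}\}$. Then $\theta_t=(p+tq,V+tw)$ is a smooth submodel with $x(\theta_t)=x(\theta)+t(q,z)$, and all smooth submodels arise in this way. The path stays in $\Theta$ for small $t$ because $\theta$ is interior.

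Along this path every bid support is fixed, and the $G_n$ do not change near $\uv$. Away from zero the $B_n$ are $C^2$, and they are affine in $t$. So the likelihood ratios of $W$ and of $(W,N)$ are continuously differentiable in $t$ with bounded derivatives, and both models are differentiable in quadratic mean. Their scores are $\sum_nT_n'/g$ and $T_N'/(p_NH_N')$. By Step 3, the former scores are dense in $\mathcal T$.

Thus $\mathcal T$ is the tangent space and $\psi_\ell$ is the efficient influence function. An estimator with the expansion (\ref{AL}) is regular and efficient (van der Vaart, 1998, Theorem 25.20 and Lemma 25.23). This proves (ii). The first two members of (\ref{InfUp}) are the Fisher informations in $W$ and in $(W,N)$, so (\ref{InfLow}) and (\ref{InfUp}) prove (iii). \hfill$\square$

\subsection{Proof of Proposition \ref{Comp}}

Take $c_0$ and $e$ as in the proof of Theorem \ref{Stab}. Choose $k_0$ so that the first $k_0$ starting values provide an $e$-net of each $x(\Theta_S)$. Let $\theta$ minimize $\|G_\vartheta-\wh G\|_2$ over $\Theta$, with minimum $\nu$. If $\nu>c_0e/4$, then (\ref{MD}) is trivial. Otherwise, consider a run that has the support of $\theta$ and for which $d_j=\|x(\theta_j)-x(\theta)\|$ satisfies $d_0\le e$.

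Suppose that $d_j\le e$. By Lemma \ref{Diff}, the norm in (\ref{GN}) is at most $\nu+c_0d_j/4$ at $\vartheta=\theta$, and hence also at $\vartheta=\theta_{j+1}$. Therefore
\[
c_0d_{j+1}\le\big\|D_{\theta_j}\big(x(\theta_{j+1})-x(\theta)\big)\big\|_2\le2\nu+c_0d_j/2 .
\]
By induction, $d_j\le e$ and $d_j\le4\nu/c_0+2^{-j}e$ for all $j$. The upper bound in (\ref{BiLip}) gives (\ref{MD}) at $j=\lceil\log_2L\rceil$. \hfill$\square$

\subsection{Proof of Proposition \ref{Cov}}

Constants may now depend on the distribution of $(X,N)$. Let $u(X)=\wh\beta_0-\ob_{\on}+X^\top(\wh\beta-\beta)$, and let $d$ be the norm of its coefficient vector. In the expectations below the coefficients are held fixed.

The pair $(\ob_{\on},\beta)$ is feasible, so $\sum_iu(X_i)\le0$ and $\mathbb Eu(X)\le o_{\mathbb P}(1)d$. Since $\mathrm{Var}(X)$ is nonsingular, $\mathbb E|u(X)|\ge cd$. Thus, with probability tending to one, the negative part of $u$ satisfies $\mathbb Eu_-(X)\ge cd$. As $u_-\le Cd$,
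\[
\mathbb P\big(W>\ob_{\on}+u(X)\big)\ge c\,\mathbb E\big[1-H_{\on}\big(\ob_{\on}-u_-(X)\big)\big]\ge c\,\mathbb E\min\{u_-(X),1\}\ge c\min(d,1).
\]
By feasibility, the half-space on the left contains no observation $(X_i,W_i)$. In a class of finite Vapnik--Chervonenkis dimension, the largest probability of a set containing no observation is $O_{\mathbb P}(\log L/L)$ (Blumer, Ehrenfeucht, Haussler and Warmuth, 1989). Hence $d=O_{\mathbb P}(\log L/L)$.

Each residual is within $Cd$ of $W_i$. Since $g$ is bounded, Bernstein's inequality and a union bound show that intervals of length $O(\log L/L)$ contain uniformly $O_{\mathbb P}(\log L)$ of the $W_i$. The empirical cdf of the residuals is therefore within $O_{\mathbb P}(\log L/L)$ of $\wh G$ in sup norm. This difference is $o_{\mathbb P}(L^{-1/2})$ in each of the norms $\|\cdot\|_2$, $\|\cdot\|_\infty$ and $Q$, so the earlier proofs apply. \hfill$\square$

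\section*{References}
{\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

An, Y., Y. Hu and M. Shum (2010). Estimating first-price auctions with an unknown number of bidders: A misclassification approach. \emph{Journal of Econometrics} 157.

Armstrong, T. B. (2013). Bounds in auctions with unobserved heterogeneity. \emph{Quantitative Economics} 4.

Bierens, H. J. and H. Song (2012). Semi-nonparametric estimation of independently and identically repeated first-price auctions via an integrated simulated moments method. \emph{Journal of Econometrics} 168.

Blumer, A., A. Ehrenfeucht, D. Haussler and M. K. Warmuth (1989). Learnability and the Vapnik--Chervonenkis dimension. \emph{Journal of the ACM} 36.

Bordes, L., S. Mottelet and P. Vandekerkhove (2006). Semiparametric estimation of a two-component mixture model. \emph{Annals of Statistics} 34.

Bugni, F. A. and Y. Wang (2023). Inference in auctions with many bidders using transaction prices. arXiv:2311.09972.

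Carrasco, M. and J.-P. Florens (2000). Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory} 16.

Chen, J. (1995). Optimal rate of convergence for finite mixture models. \emph{Annals of Statistics} 23.

Chen, X. and A. Santos (2018). Overidentification in regular models. \emph{Econometrica} 86.

Cherapanamjeri, Y., C. Daskalakis, A. Ilyas and M. Zampetakis (2022). Estimation of standard auction models. arXiv:2205.02060.

Chernozhukov, V. and H. Hong (2004). Likelihood estimation and inference in a class of nonregular econometric models. \emph{Econometrica} 72.

Donoho, D. L. and R. C. Liu (1988). The ``automatic'' robustness of minimum distance functionals. \emph{Annals of Statistics} 16.

Gassiat, E., J. Rousseau and E. Vernet (2018). Efficient semiparametric estimation and model selection for multidimensional mixtures. \emph{Electronic Journal of Statistics} 12.

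Guerre, E. and Y. Luo (2026). Nonparametric identification of first-price auction with unobserved competition: A density discontinuity framework. \emph{Journal of Econometrics} 258, 106345. arXiv:1908.05476.

Guerre, E., I. Perrigne and Q. Vuong (2000). Optimal nonparametric estimation of first-price auctions. \emph{Econometrica} 68.

Hirano, K. and J. R. Porter (2003). Asymptotic efficiency in parametric structural models with parameter-dependent support. \emph{Econometrica} 71.

Laffont, J.-J., H. Ossard and Q. Vuong (1995). Econometrics of first-price auctions. \emph{Econometrica} 63.

Luo, Y. and Y. Wan (2018). Integrated-quantile-based estimation for first-price auction models. \emph{Journal of Business \& Economic Statistics} 36.

Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Annals of Probability} 18.

Menzel, K. and P. Morganti (2013). Large sample properties for estimators based on the order statistics approach in auctions. \emph{Quantitative Economics} 4.

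Smith, R. L. (1994). Nonregular regression. \emph{Biometrika} 81.

Stute, W. (1982). The oscillation behavior of empirical processes. \emph{Annals of Probability} 10.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

}

\end{document}
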